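# A telescoping proof of the Andrews–Dixit–Yee theorem on $\omega(q)$ and $\nu(q)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews, Dixit and Yee proved that partitions in which every odd part is less than twice the smallest part are generated by $q\,\omega(q)$, where $\omega$ is a third order mock theta function. We prove this with a single telescoping sum. The proof uses no $q$-series identity, not even the $q$-binomial theorem, and it arrives directly at the series defining $\omega$. The same argument proves the companion theorem for distinct parts and $\nu(-q)$. It also gives the Andrews–Yee refinements and extends them to the three-variable functions of Li and Yang.

## 1. Introduction

Let $|q|<1$, and write $(a;q)_n=\prod_{0\le i<n}(1-aq^i)$ for $0\le n\le\infty$. The mock theta functions $\omega$ and $\nu$ of Ramanujan and Watson [12] are

$$
\omega(q)=\sum_{j\ge0}\frac{q^{2j^2+2j}}{(q;q^2)_{j+1}^2},
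\qquad
\nu(q)=\sum_{j\ge0}\frac{q^{j^2+j}}{(-q;q^2)_{j+1}}.
$$

The main theorem of Andrews, Dixit and Yee and its companion are as follows [3, Theorems 3.1 and 4.1].

**Theorem 1.**
$$
\sum_{n\ge1}\frac{q^n}{(1-q^n)(q^{n+1};q)_n\,(q^{2n+2};q^2)_\infty}=q\,\omega(q).
$$

**Theorem 2.**
$$
\sum_{n\ge0}q^n(-q^{n+1};q)_n\,(-q^{2n+2};q^2)_\infty=\nu(-q).
$$

The $n$th summand in Theorem 1 generates the partitions with smallest part $n$ and all odd parts less than $2n$. The $n$th summand in Theorem 2 does the same for partitions into distinct nonnegative parts.

### Earlier proofs

- **Andrews, Dixit and Yee [3]** start from a four-parameter transformation of Andrews [2, Theorem 1]. Their first proof of Theorem 1 also uses Ramanujan's ${}_1\psi_1$ summation and a classical relation between $\nu(q)$ and $\omega(q^2)$. Berndt, Dixit and Gupta [5] extend this approach.

- **Andrews and Yee [4]** gave the simplest analytic proof known to me. They insert a variable $z$ counting parts and extract coefficients with the $q$-binomial theorem. This leads to the finite sums $\sum_{j=0}^n q^{ij}(q;q)_{n+j}/(q^2;q^2)_j$ for $i=1,2$, which they evaluate in four lemmas. For Theorem 1 the outcome is $\sum_{n\ge1}z^{n-1}q^n/(q;q^2)_n$, and a case of the Rogers–Fine identity then converts this to the series for $\omega$. Chern [7] treats parts of this work combinatorially.

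- **Wang and Ma [11]** also extract coefficients. They then use terminating ${}_3\phi_2$ transformations and WZ recurrences, and give a separate argument for the conversion to $\omega$.

- **Li and Yang [10]** gave bijective proofs. They construct algorithms matching the partitions with odd Ferrers graphs. They obtain $\omega$ by a separate decomposition of those graphs using Frobenius symbols.

### What is new

Each proof below consists of multiplying one cubic polynomial identity by a product, summing, and iterating the resulting equation. No coefficients are extracted, no finite sum is evaluated, and no second expression for $\omega$ is needed.

The idea is to use two parameters. Removing the first term of the series for $\omega$ shifts both factors $(q;q^2)_{j+1}$ in the denominator, so each factor should have its own parameter. On the partition side, the extra parameter enters through a quotient of products that cancels in the original problem.

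With both parameters kept, the proofs also supply extensions left open by Li and Yang, for which [5] gave a partial solution. These are stated in Section 4.

The general technique is classical. Iterating a first order functional equation is a basic method of Fine's book [9], and telescoping proofs for nonterminating series are developed in, for example, [6, 8]. Up to a factor independent of $n$, the summand of $F$ below is that of Andrews's $q$-analogue of Gauss's second theorem [1], with $q^n$ in place of $q^{n(n+1)/2}$. That theorem is not used.

### Convergence

The case $q=0$ is trivial, so assume $0<|q|<1$ and $|a|,|b|<1$. Put $\rho=\max(|a|,|b|,|q|)$. For $|w|\le\rho$ and $0\le m\le\infty$, the products $(w;q)_m$ and $(w;q^2)_m$ have modulus between the positive constants $(\rho;|q|)_\infty$ and $(-\rho;|q|)_\infty$. They tend to $1$ as $w\to0$. These facts justify all the limits and boundedness statements below.

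## 2. Proof of Theorem 1

Define

$$
r_n=r_n(a,b)=\frac{(q^{n+1};q)_\infty\,(abq^{2n+1};q^2)_\infty}{(aq^n;q)_\infty\,(bq^n;q)_\infty},
\qquad
F(a,b)=\sum_{n\ge0}q^n r_n(a,b),
$$

with $r_n=0$ for $n<0$. For $n\ge0$ put $u_n=(1-q^n)(1-abq^{2n-1})\,r_n$. Then $u_0=0$ and $u_n\to1$.

Write $x=q^n$. Comparing the first factors of the products gives

$$
u_{n+1}=(1-ax)(1-bx)\,r_n,
\qquad
r_{n-2}(aq^2,bq^2)=(1-x)(1-x/q)\,r_n .
$$

For $n=0,1$, both sides of the second equation are zero. We also have

$$
(1-ax)(1-bx)-(1-x)(1-abx^2/q)=(1-a)(1-b)\,x-ab\,x(1-x)(1-x/q),
$$

since both sides equal $(1-a-b)x+ab(x^2+x^2/q-x^3/q)$. Multiplying by $r_n$ gives

$$
u_{n+1}-u_n=(1-a)(1-b)\,q^n r_n(a,b)-ab\,q^n r_{n-2}(aq^2,bq^2).
$$

Sum over $n\ge0$. The left side telescopes to $1$, so

$$
F(a,b)=\frac{1+abq^2\,F(aq^2,bq^2)}{(1-a)(1-b)}.
$$

Applying this equation $N$ times gives

$$
F(a,b)=\sum_{j=0}^{N-1}\frac{(ab)^jq^{2j^2}}{(a;q^2)_{j+1}(b;q^2)_{j+1}}
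+\frac{(ab)^Nq^{2N^2}}{(a;q^2)_N(b;q^2)_N}\,F(aq^{2N},bq^{2N}).
$$

The last term is $q^{2N^2}$ times a bounded quantity, so it tends to $0$. Hence

$$
F(a,b)=\sum_{j\ge0}\frac{(ab)^jq^{2j^2}}{(a;q^2)_{j+1}(b;q^2)_{j+1}}. \tag{1}
$$

In particular, $F(q,q)=\omega(q)$. For $n\ge1$,

$$
r_{n-1}(q,q)=\frac{(q^{2n+1};q^2)_\infty}{(q^n;q)_\infty}
=\frac1{(1-q^n)(q^{n+1};q)_n\,(q^{2n+2};q^2)_\infty}.
$$

Thus the left side of Theorem 1 is $qF(q,q)=q\,\omega(q)$. ∎

## 3. Proof of Theorem 2

Define

$$
s_n=s_n(a,b)=\frac{(q^{n+1};q)_\infty\,(-bq^n;q)_\infty}{(aq^n;q)_\infty\,(-bq^{2n};q^2)_\infty},
\qquad
G(a,b)=\sum_{n\ge0}q^n s_n(a,b),
$$

with $s_{-1}=0$. For $n\ge0$ put $v_n=(1-q^n)s_n$. Then $v_0=0$ and $v_n\to1$.

With $x=q^n$, comparing first factors gives

$$
v_{n+1}=\frac{(1-ax)(1+bx^2)}{1+bx}\,s_n,
\qquad
s_{n-1}(aq^2,bq^2)=\frac{(1-x)(1-ax)}{1+bx}\,s_n .
$$

We also have

$$
(1-ax)(1+bx^2)-(1-x)(1+bx)=(1-a)\,x(1+bx)-b\,x(1-x)(1-ax),
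$$

since both sides equal $(1-a-b)x+2bx^2-abx^3$. Multiplying by $s_n/(1+bx)$ gives

$$
v_{n+1}-v_n=(1-a)\,q^n s_n(a,b)-b\,q^n s_{n-1}(aq^2,bq^2).
$$

Summing over $n\ge0$, we obtain

$$
G(a,b)=\frac{1+bq\,G(aq^2,bq^2)}{1-a}.
$$

After $N$ applications of this equation, the remainder is $b^Nq^{N^2}G(aq^{2N},bq^{2N})/(a;q^2)_N$, which tends to $0$. Hence

$$
G(a,b)=\sum_{j\ge0}\frac{b^jq^{j^2}}{(a;q^2)_{j+1}}. \tag{2}
$$

Since $j^2+j$ is even, $G(q,q)=\nu(-q)$. Finally,

$$
s_n(q,q)=\frac{(-q^{n+1};q)_\infty}{(-q^{2n+1};q^2)_\infty}=(-q^{n+1};q)_n\,(-q^{2n+2};q^2)_\infty .
$$

Thus the left side of Theorem 2 is $G(q,q)=\nu(-q)$. ∎

**Remark.** Theorem 4.1 of [3] also writes $\nu(-q)$ as $q\,\omega(q^2)$ plus an infinite product. This is the classical relation

$$
\nu(-q)=q\,\omega(q^2)+(-q^2;q^2)_\infty^3\,(q^2;q^2)_\infty,
$$

which [3] quotes from [9, (26.88)]. It plays no role in the proofs above.

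## 4. The refinements

Li and Yang [10] define

$$
\omega(y,z;q)=\sum_{j\ge0}\frac{(yz)^jq^{2j^2+2j}}{(yq;q^2)_{j+1}(zq;q^2)_{j+1}},
\qquad
\nu(y,z;q)=\sum_{j\ge0}\frac{(yz)^jq^{j^2+j}}{(yq;q^2)_{j+1}}.
$$

They left open the problem of extending the Andrews–Yee identities to these functions. In the partial solution of [5], the identity for $\omega$ concerns a different three-variable function, and the identity for $\nu$ has dependent arguments. Both contain additional series. Equations (1) and (2) give extensions with independent variables and no additional terms.

**Corollary 3.** If $|yq|$, $|zq|$ and $|yzq|$ are less than $1$, then

$$
\sum_{n\ge1}q^n\,\frac{(q^n;q)_\infty\,(yzq^{2n+1};q^2)_\infty}{(yq^n;q)_\infty\,(zq^n;q)_\infty}=q\,\omega(y,z;q)
$$

and

$$
\sum_{n\ge0}q^n\,\frac{(q^{n+1};q)_\infty\,(-yzq^{n+1};q)_\infty}{(yq^{n+1};q)_\infty\,(-yzq^{2n+1};q^2)_\infty}=\nu(y,z;q).
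$$

*Proof.* The left sides are $qF(yq,zq)$ and $G(yq,yzq)$. Apply (1) and (2). ∎

Setting $y=1$ gives

$$
\sum_{n\ge1}\frac{q^n}{(zq^n;q)_{n+1}(zq^{2n+2};q^2)_\infty}
=\sum_{j\ge0}\frac{z^jq^{2j^2+2j+1}}{(q;q^2)_{j+1}(zq;q^2)_{j+1}}
$$

and

$$
\sum_{n\ge0}q^n(-zq^{n+1};q)_n(-zq^{2n+2};q^2)_\infty
=\sum_{j\ge0}\frac{z^jq^{j^2+j}}{(q;q^2)_{j+1}}.
$$

These are the identities of Andrews and Yee [4, Theorem 1]. On their left sides, the exponent of $z$ is one less than the number of parts.
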